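\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sd}{sd}

\begin{document}

\title[The sharp rate of strong replica symmetry]{The sharp rate of strong replica symmetry\\ in optimal Bayesian inference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barbier and Panchenko proved that in optimal Bayesian inference all multioverlaps concentrate once a weak gaussian side channel and infinitely many exponential ones are added. Their compactness argument gives no rate. We determine the rate. If the side information has size $s$ and the free energy has variance at most $V$, then the variance of each multioverlap, averaged over the perturbation, is of order at most $\sqrt V/s$, and no memoryless perturbation does better. For Ising spins we prove this for the original perturbation, under the original hypothesis on the free energy. We also show that the exponential channels can be omitted. For arbitrary priors and spin spaces, a gaussian channel alone or random pinning alone gives the same rate, provided that the free energy remains concentrated when Poisson observations are added.
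\end{abstract}
\maketitle

\section{Introduction}

When the prior and the likelihood of an inference problem are known, the posterior distribution is a spin glass on its Nishimori line, and it is expected to be replica symmetric. For densely connected models, such as low-rank matrix estimation, it is usually enough to know that the overlap of two posterior samples concentrates. This is the main input to the cavity and interpolation proofs of formulas for the mutual information \cite{LM,BM}. For sparse models, such as graph codes and block models, the order parameter is the whole empirical distribution of the posterior marginals. Its moments are described by the \emph{multioverlaps}, the overlaps of any number $n$ of samples, and all of them have to be controlled.

Concentration is normally enforced by a small amount of side information. Revealing a few spins, or \emph{pinning}, removes the thermal fluctuations \cite{Mon,CKPZ}. A weak gaussian channel \cite{KM} also removes the quenched fluctuations of the overlap, if the free energy concentrates. See \cite{Bar} for overlap matrices, and \cite{CI} for concentration at points of differentiability of the limiting free energy.

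Concentration of all multioverlaps, called \emph{strong replica symmetry}, is due to Barbier and Panchenko \cite{BP}. They add a countable family of exponential channels to the gaussian one, derive identities of Franz--de Sanctis type \cite{FdS}, and reach a contradiction in an Aldous--Hoover limit. Dominguez and Mourrat gave a finitary restatement \cite[Appendix C]{DM1} and applied the theorem to the sparse block model \cite{DM1,DM2}. Log-concave Gibbs measures are treated in \cite{BPS}. For general inference models we know of no earlier rate of convergence when $n\ge3$.

This paper proves three results. First, in the Ising setting of \cite{BP}, with side information of size $s$ and a free energy of variance $O(N)$, every multioverlap has variance $O(\sqrt N/s)$, without any logarithmic loss. Second, a one-parameter perturbation, either gaussian or pinning, already gives this rate, for any prior and any spin space. For Ising spins the constant is then polynomial in $n$. Third, the rate is optimal among all memoryless perturbations.

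The proofs take place at finite $N$. Poisson observations are used to \emph{probe} the posterior. The resulting change in the free energy measures an average of a function of the marginals, and the probe disturbs the marginals no more than a short continuation of the perturbation would. The first fact is the Poisson analogue \cite{GSV2} of the I-MMSE relation \cite{GSV1}. Channels of the same kind define the enriched free energy in \cite{DM1,DM2}. The second fact is a ``less noisy'' comparison of channels in the spirit of \cite{MP,PW}. We then write $m^n$ as a superposition of functions that probes can measure, using the classical diagonalisation of the Carleman operator, and measure each component on its own scale. The lower bound uses Shannon's random codes and a soft covering estimate, as in \cite{HV}.

\section{Setting and main results}

\subsection{Optimal Bayesian inference: base model}
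Let $\Sigma$ be a standard Borel space. The signal $\sigma^*\in\Sigma^N$ has prior $P^*$, and the data $Y$ include all hyperparameters. The joint law of $(\sigma^*,Y)$ is arbitrary. In particular we assume neither a product prior nor symmetry among sites. Let $G_N$ be the conditional law of $\sigma^*$ given $Y$.

Side observations are independent of $Y$ and of each other, given $\sigma^*$. The bracket $\la\,\cdot\,\ra$ averages over replicas $\sigma^1,\sigma^2,\dots$, drawn independently from the posterior given all observations. The symbol $\E$ averages over the signal and the observations, with the parameters of the perturbation fixed. For a function $R$ of the replicas,
\[
\Var(R):=\E\big\la(R-\E\la R\ra)^2\big\ra
\]
includes both thermal and quenched fluctuations. A subscript indicates the parameter of the perturbation. We write $\sd$ for the standard deviation and $\|\cdot\|_2$ for the norm of $L^2(\mathbb P)$. The letter $C$ denotes absolute constants, and $C_n$ constants that depend only on $n$.

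\subsection{The Ising spins case: the perturbation of Barbier and Panchenko}
\subsubsection*{Perturbed model}
Let $\Sigma=\{-1,1\}$, $0<\eps_N\le1$ and $0<s_N\le N$. The parameters $\lambda_k$, $k\ge0$, are independent and uniform on $[2^{-k-1},2^{-k}]$, and $\E_\lambda$ is the average over them. One observes $Y^{\rm g}=\sqrt{\lambda_0\eps_N}\,\sigma^*+Z$, with $Z$ standard gaussian. For each $k\ge1$ one also observes $\pi_k\sim{\rm Poiss}(s_N)$ pairs $(i_{jk},y_{jk})$, where $i_{jk}$ is a uniform site and $y_{jk}$ is exponential with rate $1+\lambda_k\sigma^*_{i_{jk}}$. The posterior is proportional to $e^{\HH_\lambda}G_N$, where
\[
\HH_\lambda(\sigma)=\sqrt{\lambda_0\eps_N}\,Y^{\rm g}\cdot\sigma-\frac{N\lambda_0\eps_N}{2}+\sum_{k\ge1}\sum_{j\le\pi_k}\big(\ln(1+\lambda_k\sigma_{i_{jk}})-\lambda_ky_{jk}\sigma_{i_{jk}}\big).
\]
With $F_N$ the log-partition function of the base model, put, as in \cite{BP},
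\[
F(\lambda):=F_N+\ln\int e^{\HH_\lambda}\,dG_N,\qquad Nv_N:=\sup_\lambda\Var F(\lambda),\qquad R_{1,\dots,n}:=\frac1N\sum_{i\le N}\sigma_i^1\cdots\sigma_i^n .
\]

\subsubsection*{Main result for Ising spins}
Let $R_*:=N^{-1}\sum_i\sigma_i^*$.

\begin{theorem}[Rate for the original perturbation]\label{thm:BP}
For every $n\ge2$,
\[
\E_\lambda\Var_\lambda(R_{1,\dots,n})\le C_n\bigg(\frac{\sqrt{N(1+v_N)}}{\min(s_N,N\eps_N)}+\Var(R_*)\bigg).
\]
\end{theorem}

The term $\Var(R_*)$ is at most $1/N$ for a product prior. It equals $\Var(R_1)$, so it must vanish whenever strong replica symmetry holds. Theorem 2.2 of \cite{BP} gives convergence of the left-hand side to zero for product priors and symmetric models. A rate is given there only for $n\le2$. For $n=2$ and bounded $v_N$ it is $N^{-1/3}\eps_N^{-4/3}$. With $s_N=N\eps_N$ and a product prior we obtain $N^{-1/2}\eps_N^{-1}$ for every $n$.

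\subsection{General spins: a single perturbation}
\subsubsection*{Perturbed model}
Fix $s>0$. We use one of the following two perturbations, indexed by a time $t\in[0,s]$. Each comes with a class $\T$ of test functions.
\begin{itemize}
\item[(G)] \emph{Gaussian channel.} Fix measurable $\varphi_k:\Sigma\to\mathbb R$ with $\sum_{k\ge1}\|\varphi_k\|_\infty\le1$. One observes $\frac uN\varphi_k(\sigma_i^*)+Z_{ik}(u/N)$ for all $i,k$ and $u\le t$, where the $Z_{ik}$ are independent Brownian motions. The class $\T$ consists of the functions $f=b+\sum_kc_k\varphi_k$ with $b\in\mathbb R$, $\sum_kc_k^2\le1$ and $|f|\le1$.
\item[(P)] \emph{Pinning.} Each site has an independent Poisson clock of rate $1/N$. One observes the rings up to time $t$, and $\sigma_i^*$ at every site that has rung. The class $\T$ consists of all measurable $f$ with $|f|\le1$.
\end{itemize}
In both cases $\T$ is convex, symmetric and contains $1$. Let $\F_t$ be generated by $Y$ and these observations, and let $\E_t$ be the uniform average over $t\in[0,s]$. The side information carries at most $s/2$ nats in case (G), and at most $s\ln|\Sigma|$ in case (P).

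A \emph{probe} along $f\in\T$ is given by a finitely supported measure $\nu=\sum_a\nu_a\delta_a\ge0$ on $(-1,1)\setminus\{0\}$. It consists of the following counts, independent given $\sigma^*$, with Hamiltonian $\HH^\nu$:
\[
\Pi_{ia}\sim{\rm Poiss}\Big(\frac{\nu_a}{Na^2}\big(1+af(\sigma_i^*)\big)\Big),\qquad
\HH^{\nu}(\sigma):=\sum_{i,a}\Big(\Pi_{ia}\ln\big(1+af(\sigma_i)\big)-\frac{\nu_a}{Na}f(\sigma_i)\Big).
\]
Its \emph{size} is $\|\nu\|:=\int(1-|a|)^{-1}|\nu|(da)$. The fluctuations of the free energy are measured by
\begin{equation}\label{eq:V}
V:=\sup\big\{\Var\ln\la e^{\HH^\nu}\ra_t\ :\ t\le s,\ f\in\T,\ \|\nu\|\le s\big\}.
\end{equation}
The variable in \eqref{eq:V} is the difference between the free energies with and without the probe. Thus $V$ plays the role of $Nv_N$, and it is $O(N)$ in the examples of Section~\ref{sec:examples}. Taking $f=1$, $\nu=s(1-a)\delta_a$ and $a\downarrow0$ shows that $V\ge s$.

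\subsubsection*{Main results for general spins}
For $f_1,\dots,f_n\in\T$ let
\[
R^{f_1,\dots,f_n}:=\frac1N\sum_{i\le N}f_1(\sigma_i^1)\cdots f_n(\sigma_i^n),
\]
and write $R^f_{1,\dots,n}$ when all the functions equal $f$.

\begin{theorem}[Rate for a single perturbation]\label{thm:main}
Consider any base model, perturbed by \emph{(G)} or by \emph{(P)}. For all $n\ge1$ and $f,f_1,\dots,f_n\in\T$,
\[
\E_t\Var_t\big(R^f_{1,\dots,n}\big)\le Cn^6\,\frac{\sqrt V}{s},\qquad\qquad
\E_t\Var_t\big(R^{f_1,\dots,f_n}\big)\le C^n\,\frac{\sqrt V}{s}.
\]
\end{theorem}

For Ising spins take $\varphi_1(x)=x$ and no other $\varphi_k$. Then (G) is the usual gaussian channel, with signal-to-noise ratio $t/N$. For $\Sigma=[-1,1]$, the choice $\varphi_k(x)=2^{-k}x^k$ covers all the generalised multioverlaps of \cite{BP}. We do not claim that the exponent $6$ is optimal.

Probes enter the hypothesis only and are not added to the model. Concentration of the free energy under (G) alone would not be enough. To see this, take a uniform Ising prior. Let $Y$ consist of a fair sign $\epsilon$ and of flags, placed independently with probability $1/2$ on the sites where $\sigma_i^*=\epsilon$. Under (G) the free energy is a sum of $N$ conditionally i.i.d.\ terms whose law does not depend on $\epsilon$, so its variance is $O(N)$. Yet $R_{1,2,3}$ is close to $2\epsilon/9$ when $s=o(N)$.

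The first corollary quantifies the decoupling of spins obtained in \cite{BP}. The second concerns the base model itself.

\begin{corollary}[Rate of decoupling]\label{cor:dec}
Let $f_{j\ell}\in\T$ for $j\le k$ and $\ell\le n$. Let $i_1,\dots,i_k$ be independent uniform sites, averaged by $\E$. Then
\[
\E_t\Big|\E\Big\la\prod_{j\le k}\prod_{\ell\le n}f_{j\ell}(\sigma^\ell_{i_j})\Big\ra_t-\prod_{j\le k}\E\Big\la\prod_{\ell\le n}f_{j\ell}(\sigma^\ell_{i_j})\Big\ra_t\Big|\le C^nk^2\,\frac{\sqrt V}{s}.
\]
\end{corollary}

\begin{corollary}[Stable models]\label{cor:stable}
Let $f\in\T$. Suppose that $V=o(s^2)$ and $\E\la R^f_{1,2}\ra_s-\E\la R^f_{1,2}\ra_0\to0$ along a sequence of models. Then $\Var_0(R^f_{1,\dots,n})\to0$ for every $n\ge1$.
\end{corollary}

\subsection{Optimality}
A side channel is \emph{memoryless} if its output $W=(W_i)_{i\le N}$ is obtained by applying one Markov kernel independently to each $\sigma_i^*$.

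\begin{theorem}[No memoryless perturbation does better]\label{thm:lower}
There is an absolute constant $K_0$ with the following property. Let the $\sigma_i^*\in\{-1,1\}$ be i.i.d.\ with mean $1/2$, let $1\le s\le N/100$, and let $K_0\sqrt s\le w\le s$. Let $(W_\lambda)$ be any family of memoryless side channels with mutual information $I(\sigma^*;W_\lambda)\le s$, and give $\lambda$ any distribution. Then there is a base model, symmetric among sites, such that
\[
\E_\lambda\Var_\lambda(R_{1,\dots,n})\ge\frac{w}{400\,s}\qquad\text{for all }2\le n\le w.
\]
This model has $V\le Cw^2$ for both \emph{(G)} and \emph{(P)}, and $Nv_N\le Cw^2$ when $s_N=N\eps_N=s$.
\end{theorem}

The families (G) and (P) qualify. So does the perturbation of \cite{BP} with $s_N=N\eps_N=s$. Indeed, the relative entropy of ${\rm Exp}(1+x)$ with respect to ${\rm Exp}(1)$ is at most $3x^2/2$ for $|x|\le1/2$, so the information is at most $s/2+\frac32s\sum_{k\ge1}4^{-k}=s$. Hence Theorem~\ref{thm:main} is sharp for each fixed $n\ge2$, with $V$ ranging from order $s$ to order $s^2$. Taking $w\ge\sqrt N$ shows that Theorem~\ref{thm:BP} is sharp as well. In particular, the condition $s_N\gg\sqrt N$ of \cite{BP} cannot be relaxed when $s_N=N\eps_N$.

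\subsection{Examples}\label{sec:examples}
The following criterion is proved in the Appendix by the usual Efron--Stein argument.

\begin{proposition}\label{prop:ex}
Let $P^*$ be a product measure and $s\le N$. Let $G_N$ be proportional to $e^{\HH(\sigma;\sigma^*,\xi)}P^*(d\sigma)$, with $\xi$ independent of $\sigma^*$. Suppose that
\begin{itemize}
\item[(i)] $\Var_\xi\ln\int e^{\HH(\sigma;\tau,\xi)}\mu(d\sigma)\le KN$ for every $\tau\in\Sigma^N$ and every probability measure $\mu$;
\item[(ii)] $\sum_i\E d_i^2\le KN$, where $d_i=d_i(\xi)$ bounds the change in $\HH(\sigma;\tau,\xi)$ when $\tau_i$ is changed, uniformly in $\sigma$ and $\tau$.
\end{itemize}
Then $V\le C(K+1)N$ for \emph{(G)}. The same holds for \emph{(P)} if $d_i$ bounds the change when both $\sigma_i$ and $\tau_i$ are changed.
\end{proposition}

Both versions apply to factor graphs with $O(N)$ independent observations, bounded log-likelihoods and degrees of bounded second moment. They also apply to block models with edge probabilities between $c/N$ and $c'/N$, where $0<c\le c'$. In these cases (i) follows from the Efron--Stein inequality, and $d_i$ is controlled by the number of potential neighbours of $i$. The version for (G) also applies to spiked tensors with bounded spins, where (i) is the gaussian Poincar\'e inequality and $d_i=O(1)$. In all these models, a gaussian channel with signal-to-noise ratio uniform in $[0,\eps]$, $\eps\le1$, gives every multioverlap an average variance $O(N^{-1/2}\eps^{-1})$.

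\subsection{Outline of the paper}
Section~\ref{sec:main} proves Theorem~\ref{thm:main}. Section~\ref{sec:BP} adapts the method to the exponential channels and proves Theorem~\ref{thm:BP}. Section~\ref{sec:lower} contains the lower bound, and Section~\ref{sec:cor} the proofs of the corollaries.

\section{The case of general spins: proof of Theorem~\ref{thm:main}}\label{sec:main}

Fix $f\in\T$. For a probability measure $G$ on $\Sigma^N$, let $m_i$ and $c_{ij}$ be the means and covariances of the variables $f(\sigma_i)$ under $G$. Put
\[
X(\phi;G):=\frac1N\sum_i\phi(m_i),\qquad Q(G):=\frac1N\sum_im_i^2,\qquad\chi(G):=\frac1{N^2}\sum_{i,j}c_{ij}^2 .
\]
When $G$ is the posterior at time $t$, we write $m_i(t)$, $X_t(\phi)$ and $Q_t$, and we set $q(t):=\E Q_t$ and $\chi(t):=\E\chi(G)$. The $m_i(t)$ are martingales, continuous in $L^2$. So $Q_t$ is a submartingale, and $q$ is continuous and nondecreasing. Note that $\la R^f_{1,\dots,n}\ra_t=X_t(m^n)$.

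For a finite signed or complex measure $\nu$ with compact support in $(-1,1)$, define $\phi_\nu$ on $[-1,1]$ by
\[
\phi_\nu''(m)=\int\frac{\nu(da)}{1+am},\qquad\phi_\nu(0)=\phi_\nu'(0)=0.
\]
Then $|\phi_\nu''|\le\|\nu\|$. For a probe, $\phi_\nu(m)=\sum_a\nu_aa^{-2}[(1+am)\ln(1+am)-am]$.

\subsection{Small observations and thermal fluctuations}

\begin{lemma}\label{lem:small}
Draw the signal from an arbitrary measure $G$, make a side observation, and let $G'$ be the posterior.
\begin{itemize}
\item[(a)] If one observes the perturbation during a time $\delta$, then $\E Q(G')-Q(G)\ge\frac{\delta}{1+\delta}\chi(G)$.
\item[(b)] If one observes the probe $\delta\nu$, then, as $\delta\downarrow0$,
\[
\E Q(G')-Q(G)\le\delta\|\nu\|\chi(G)+O(\delta^2),\qquad \E\ln\int e^{\HH^{\delta\nu}}dG=\delta X(\phi_\nu;G)+O(\delta^2).
\]
The error terms may depend on $N$ and $\nu$, but are uniform in $G$.
\end{itemize}
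\end{lemma}

\begin{proof}
In both cases $\E Q(G')-Q(G)=N^{-1}\sum_i\Var(m_i')$, where $m_i'$ is the mean of $f(\sigma_i)$ under $G'$.

(a) There are observed variables $S_j$ which, given $\sigma^*$, are independent with mean $\delta f(\sigma_j^*)/N$ and variance at most $\delta/N$. For (G), take $\delta b/N$ plus the combination, with coefficients $c_k$, of the outputs at site $j$. For (P), take $f(\sigma_j^*)$ times the number of rings at $j$. Fix $i$, and put $L=\sum_jc_{ij}S_j$ and $c=\sum_jc_{ij}^2$. Then
\[
\Cov(m_i',L)=\Cov(f(\sigma_i^*),L)=\frac{\delta c}{N},\qquad\Var(L)\le\frac{\delta c}{N}+\frac{\delta^2c}{N}.
\]
Cauchy--Schwarz gives $\Var(m_i')\ge\frac{\delta}{1+\delta}\frac cN$. Now average over $i$.

(b) Two or more counts contribute $O(\delta^2)$ to either quantity. A single count at $(j,a)$ has probability $\delta\nu_a(1+am_j)/(Na^2)+O(\delta^2)$. On that event,
\[
m_i'-m_i=\frac{ac_{ij}}{1+am_j}+O(\delta),\qquad\ln\int e^{\HH^{\delta\nu}}dG=\ln(1+am_j)+O(\delta).
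\]
If there is no count, then $m_i'-m_i=O(\delta)$ and the logarithm is $-\delta\sum_{j,a}\nu_am_j/(Na)+O(\delta^2)$. Summing gives the second formula. It also gives $\E Q(G')-Q(G)=\delta N^{-2}\sum_{i,j}c_{ij}^2\phi_\nu''(m_j)+O(\delta^2)$, which implies the first.
\end{proof}

Part (a), applied conditionally on $\F_t$, gives $q'\ge\chi$ almost everywhere. This recovers a standard estimate (compare \cite{Mon}):
\begin{equation}\label{eq:chi}
\int_0^s\chi(t)\,dt\le1,\qquad\text{hence}\qquad\int_0^s\sqrt{\chi(t)}\,dt\le\sqrt s .
\end{equation}
For $R=R^{f_1,\dots,f_n}$, expand the square and telescope the product over replicas. This gives
\begin{equation}\label{eq:thermal}
\E\big\la(R-\la R\ra_t)^2\big\ra_t\le\sum_{\ell\le n}\frac1{N^2}\sum_{i,j}\E|c^{\ell}_{ij}|\le\sum_{\ell\le n}\sqrt{\chi^{\ell}(t)},
\end{equation}
where the superscript $\ell$ means that $f=f_\ell$. So thermal fluctuations contribute at most $n/\sqrt s\le n\sqrt V/s$ to the bounds in Theorem~\ref{thm:main}. It remains to control $\la R\ra_t$.

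\subsection{Choice of scale}
Long probes are accurate where $q$ varies slowly, and short ones are needed where it varies quickly. The next lemma bounds the total cost of the best local choice.

\begin{lemma}\label{lem:scale}
Let $q:[0,s]\to[0,1]$ be continuous and nondecreasing, and let $A>0$. Put
\[
\kappa_A^\pm(t):=1\wedge\inf\big\{A/h+|q(t\pm h)-q(t)|\ :\ h>0,\ t\pm h\in[0,s]\big\}.
\]
Then $\int_0^s\kappa_A^\pm(t)^2\,dt\le20A$.
\end{lemma}

\begin{proof}
By symmetry it suffices to consider $\kappa=\kappa_A^+$. Choose $0=t_0<t_1<\dots<t_J=s$ successively so that, with $\Delta_j=q(t_j)-q(t_{j-1})$, the product $(t_j-t_{j-1})\Delta_j$ equals $A$ for $j<J$ and is at most $A$ for $j=J$. Let $t\in[t_{j-1},t_j)$. The choice $h=t_j-t$ gives $\kappa(t)\le2A/(t_j-t)$. If $j\le J-2$, the choice $h=t_{j+1}-t$ gives $\kappa(t)\le\Delta_j+2\Delta_{j+1}$. Since $\int_0^\infty\min(\alpha/x,\beta)^2dx=2\alpha\beta$, the $j$th interval then contributes at most $4A(\Delta_j+2\Delta_{j+1})$. These terms sum to at most $12A$. The last two intervals contribute at most $4A$ each, because $\kappa\le1$.
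\end{proof}

For $g$ on $[0,s]$, extended by zero, let $\M g(t):=\sup_{h>0}h^{-1}\int_{t-h}^{t+h}|g|$. Let $\|g\|$ be the norm of $g$ in $L^2[0,s]$. The Hardy--Littlewood maximal inequality says that $\|\M g\|\le C\|g\|$.

\begin{lemma}[Transfer]\label{lem:transfer}
Let $(Q_t)_{t\le s}$ be any process with values in $[0,1]$ that is continuous in $L^2$ and has nondecreasing mean. Let $A,B>0$. Suppose that a measurable function $x:[0,s]\to[0,B]$ satisfies
\[
x(t)\le A/h+B\|Q_{t+h}-Q_t\|_2\qquad\text{for all }0\le t<t+h\le s.
\]
Then $\int_0^sx(t)^2dt\le C\big(AB+B^2\int_0^s\Var(Q_t)\,dt\big)$.
\end{lemma}

\begin{proof}
Let $q(t)=\E Q_t$ and $d(t)=\sd(Q_t)$. Apply the hypothesis with step $h'$, and average over $h'\in[h/2,h]$:
\[
x(t)\le2A/h+B\big(q(t+h)-q(t)+d(t)+2\M d(t)\big).
\]
Together with $x\le B$, this gives $x\le B(\kappa^+_{2A/B}+d+2\M d)$. Now use Lemma~\ref{lem:scale} and the maximal inequality.
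\end{proof}

\subsection{Probing the posterior}

\begin{lemma}\label{lem:probe}
Let $0\le t<t+h\le s$ and $D:=\E[Q_{t+h}-Q_t\mid\F_t]$. Let $\nu^+$ and $\nu^-$ be probes of size at most $h$. Suppose that $\phi:=\phi_{\nu^+}-\phi_{\nu^-}$ satisfies $-\alpha\le\phi''\le\beta$, where $\alpha,\beta\ge0$. Then there is a random variable $U$ with
\[
\sd(U)\le2\sqrt V,\qquad-\tfrac\alpha2D\le U-X_t(\phi)\le\tfrac\beta2D .
\]
\end{lemma}

\begin{proof}
Take $U:=\E[\ln\la e^{\HH^{\nu^+}}\ra_t-\ln\la e^{\HH^{\nu^-}}\ra_t\mid\F_t]$. The bound on $\sd(U)$ follows from \eqref{eq:V}. Let $G^\nu$ be the posterior given $\F_t$ and a probe $\nu$. Two independent probes $\nu,\nu'$ are equivalent to the probe $\nu+\nu'$, because both the counts and the Hamiltonians add.

We first claim that
\begin{equation}\label{eq:compare}
0\le\E[Q(G^\nu)-Q_t\mid\F_t]\le D\qquad\text{whenever }\|\nu\|\le h.
\end{equation}
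The lower bound is Jensen's inequality. For the upper bound, split the probe into $M$ probes $\nu/M$, and split $[t,t+h]$ into $M$ equal steps. Replace the small probes by steps of the perturbation, one at a time. At each replacement, condition on $\F_t$ and on the other $M-1$ observations, and call the resulting posterior $G$. By Lemma~\ref{lem:small}, the small probe raises the mean of $Q$ by at most $h\chi(G)/M+O(M^{-2})$, while the step raises it by at least $h\chi(G)/M-O(M^{-2})$. Summing and letting $M\to\infty$ proves \eqref{eq:compare}.

Next pass from $\nu^-$ to $\nu^+$ in the same way. Put $\nu^k=\frac kM\nu^++\frac{M-1-k}{M}\nu^-$ for $0\le k<M$. Comparing the probes $\nu^k+\nu^\pm/M$ by Lemma~\ref{lem:small}(b) and telescoping, we get
\[
U=\frac1M\sum_{k<M}\E[X(\phi;G^{\nu^k})\mid\F_t]+O(M^{-1}).
\]
Expand $\phi$ to second order around $m_i(t)$. The linear terms have conditional mean zero. Hence $\E[X(\phi;G^{\nu^k})\mid\F_t]-X_t(\phi)$ lies between $-\alpha/2$ and $\beta/2$ times $\E[Q(G^{\nu^k})-Q_t\mid\F_t]$. Since $\|\nu^k\|\le h$, we can apply \eqref{eq:compare} and let $M\to\infty$.
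\end{proof}

\subsection{Overlap, $n=2$}

\begin{proposition}\label{prop:overlap}
Let $A>0$. Suppose that for all $0\le t<t+h\le s$ there is a random variable $U_{t,h}$ with
\[
Q_t\le U_{t,h}\le\E[Q_{t+h}\mid\F_t],\qquad\sd(U_{t,h})\le A/h.
\]
Then $\int_0^s\Var(Q_t)\,dt\le C(A+\sqrt s)$.
\end{proposition}

\begin{proof}
Let $p(t):=\|(Q_t-q(t))_+\|_2$, $Z_t:=(q(t)-Q_t)_+$ and $z(t):=\|Z_t\|_2$. Then $\Var(Q_t)=p(t)^2+z(t)^2$. Since $Q_t\le U_{t,h}$ and $\E U_{t,h}\le q(t+h)$, we have $p(t)\le A/h+q(t+h)-q(t)$. Thus $p\le\kappa_A^+$.

For the lower deviations we use that $Q$ is almost increasing along each path. Let $u<t$ and $\Delta=q(t)-q(u)$. By convexity,
\[
Q_t\ge Q_u+L,\qquad L:=\frac2N\sum_im_i(u)\big(m_i(t)-m_i(u)\big).
\]
The variable $L$ is the conditional expectation given $\F_t$ of $\frac2N\sum_im_i(u)(f(\sigma_i^*)-m_i(u))$. Therefore $\|L\|_2\le\tau(u):=2\chi(u)^{1/4}$. We also have $Z_t\le Z_u+\Delta+|L|$. On the other hand, $Z_t=(Q_t-q(t))_++q(t)-Q_t$, so
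\[
0\le\E[Z_t\mid\F_u]\le\E[(Q_t-q(t))_+\mid\F_u]+q(t)-U_{u,t-u}.
\]
The right-hand side has $L^2$ norm at most $p(t)+\Delta+A/(t-u)$. Consequently
\[
z(t)^2\le\E[Z_uZ_t]+z(t)\big(\Delta+\tau(u)\big)\le z(u)\Big(p(t)+\Delta+\frac A{t-u}\Big)+z(t)\big(\Delta+\tau(u)\big).
\]
Average over $u\in[t-h,t-h/2]$, optimise over $h$, and recall that $z\le1$. This gives, pointwise,
\[
z^2\le2\M z\,(p+\kappa^-_{2A})+z\,(\kappa^-_{2A}+2\M\tau).
\]
Integrate, apply Cauchy--Schwarz and the maximal inequality, and divide by $\|z\|$. We obtain $\|z\|\le C(\|p\|+\|\kappa^-_{2A}\|+\|\tau\|)$. Lemma~\ref{lem:scale} and \eqref{eq:chi} finish the proof.
\end{proof}

To verify the hypothesis, apply Lemma~\ref{lem:probe} with $\nu^+=h(1-a)\delta_a$ and $\nu^-=0$, and let $a\downarrow0$. Then $0\le\phi''\le h$, and $2\phi(m)/h\to m^2$ uniformly. Any weak limit point in $L^2$ of $2U/h$ can serve as $U_{t,h}$, with $A=4\sqrt V$. Since $V\ge s$, we conclude that
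\begin{equation}\label{eq:Q}
\int_0^s\Var(Q_t)\,dt\le C\sqrt V .
\end{equation}

\subsection{Multioverlaps, $n\ge3$}
Consider the seminorm $[\phi]:=\big(\int_0^s\Var X_t(\phi)\,dt\big)^{1/2}$ on continuous functions on $[-1,1]$.

\begin{proposition}\label{prop:signed}
For every finite complex measure $\nu$ with compact support in $(-1,1)$,
\[
[\phi_\nu]^2\le C\,\|\nu\|\,\|\phi_\nu''\|_\infty\sqrt V .
\]
\end{proposition}

\begin{proof}
We may assume that $\nu$ is real. By moving the mass of short intervals to single points, we may also assume that it has finite support not containing $0$. Indeed, under such approximations $\phi''_\nu$ converges uniformly and the size does not increase in the limit. Let $B=\|\phi_\nu''\|_\infty\le\|\nu\|$. Apply Lemma~\ref{lem:probe} to the positive and negative parts of $h\nu/\|\nu\|$. This gives
\[
\sd X_t(\phi_\nu)\le\frac{2\|\nu\|\sqrt V}{h}+\frac B2\|Q_{t+h}-Q_t\|_2 .
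\]
Also $|\phi_\nu|\le B$. Lemma~\ref{lem:transfer} and \eqref{eq:Q} yield $[\phi_\nu]^2\le C(\|\nu\|B+B^2)\sqrt V$.
\end{proof}

The point is that $[\phi_\nu]$ grows only like the square root of $\|\nu\|$. This makes the following superposition converge.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $\omega\in\mathbb R$ and $z\in(-1,1)$, let $e_\omega(z):=(1-z^2)^{-1/2}\big(\frac{1+z}{1-z}\big)^{i\omega}$. Substitute $u=\frac{1+a}{1-a}$, write $v=\frac{1+z}{1-z}$, and use Euler's beta integral:
\begin{equation}\label{eq:carleman}
\int_{-1}^1\frac{e_{-\omega}(a)}{1+az}\,da=\frac1{1-z}\int_0^\infty\frac{u^{-1/2-i\omega}}{1+uv}\,du=\frac{\pi}{\cosh\pi\omega}\,e_\omega(z).
\end{equation}
Fix $n\ge2$ and put $\rho=\sqrt{1-1/n}$. Let $\nu_\omega$ be the image of the measure $\pi^{-1}\cosh(\pi\omega)e_{-\omega}(a)\,da$ under $a\mapsto\rho a$. By \eqref{eq:carleman}, $\phi_{\nu_\omega}''(m)=e_\omega(\rho m)$, which has modulus at most $\sqrt n$. By \eqref{eq:carleman} with $\omega=0$ and $z=\pm\rho$, we have $\|\nu_\omega\|\le2\sqrt n\cosh\pi\omega$. Proposition~\ref{prop:signed} gives
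\begin{equation}\label{eq:mode}
[\phi_{\nu_\omega}]\le C\sqrt{n\cosh\pi\omega}\;V^{1/4}.
\end{equation}

If $z=\tanh x$, then $e_\omega(z)=e^{2i\omega x}\cosh x$. Define $c(\omega)$ by Fourier inversion,
\[
g(x):=\frac{\tanh^{n-2}x}{\cosh x}=\int_{\mathbb R}c(\omega)e^{2i\omega x}d\omega,\qquad\text{so that}\qquad z^{n-2}=\int_{\mathbb R}c(\omega)e_\omega(z)\,d\omega.
\]
The function $g$ is analytic in the strip $|\operatorname{Im}x|<\pi/2$ and decays exponentially there. On the lines $\operatorname{Im}x=\pm\pi/4$ we have $|\tanh x|=1$ and $|\cosh x|^2=\frac12\cosh(2\operatorname{Re}x)$. So $g$ and $g'/n$ have $L^2$ norm at most $C$ on both lines. Shifting the contour and using Plancherel's theorem, we get
\[
\int|c(\omega)|^2\Big(1+\frac{\omega^2}{n^2}\Big)\cosh(\pi\omega)\,d\omega\le C,\qquad\text{hence}\qquad\int|c(\omega)|\sqrt{\cosh\pi\omega}\,d\omega\le C\sqrt n
\]
by Cauchy--Schwarz. Now put $z=\rho m$ and integrate twice from $m=0$:
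\[
m^n=n(n-1)\rho^{2-n}\int c(\omega)\,\phi_{\nu_\omega}(m)\,d\omega .
\]
Since $\rho^{2-n}\le\sqrt e$, Minkowski's inequality and \eqref{eq:mode} give $[m^n]\le Cn^3V^{1/4}$. Together with \eqref{eq:thermal}, this is the first bound for $n\ge2$.

For the second bound, let $\epsilon_1,\dots,\epsilon_n$ be independent fair signs, and put $f_\epsilon=n^{-1}\sum_\ell\epsilon_\ell f_\ell\in\T$. By polarisation,
\[
\la R^{f_1,\dots,f_n}\ra_t=\frac{n^n}{n!}\,\E_\epsilon\big[\epsilon_1\cdots\epsilon_n\la R^{f_\epsilon}_{1,\dots,n}\ra_t\big].
\]
Since $n^n/n!\le e^n$, the claim follows from the first bound and \eqref{eq:thermal}. Finally, the case $n=1$ is the case $n=2$ with $f_2=1$.
\end{proof}

\section{The case of exponential channels: proof of Theorem~\ref{thm:BP}}\label{sec:BP}

Here the free energy is known to concentrate only along the family $F(\lambda)$, so variations of $\lambda$ must replace the probes. We keep the notation of Section~\ref{sec:main}, with $f(x)=x$ and with $\lambda$ in place of $t$. Put
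\[
\eta:=\frac{\sqrt{N(1+v_N)}}{\min(s_N,N\eps_N)} .
\]
We may assume that $\eta\le1$. Note that $1/s_N$ and $1/(N\eps_N)$ are both at most $\eta^2$.

\subsection{A monotone coupling, and the overlap}
Realise the gaussian channel by Brownian motions as in (G), at time $t=N\eps_N\lambda_0$. Consider next one exponential observation $y$, with parameter $\lambda$, of a spin with value $x$. The variable $T=\lambda y$ is exponential with rate $b=1/\lambda+x$. As $\lambda$ increases, let $T$ make Poisson jumps of size $u>0$ with intensity
\[
\lambda^{-2}e^{-u/\lambda}e^{-ux}\,du\,d\lambda .
\]
Then $T$ has the required law at every $\lambda$, because its Laplace transform $b/(b+p)$ satisfies
\[
\partial_\lambda\ln\frac{b}{b+p}=-\lambda^{-2}\int_0^\infty(1-e^{-pu})e^{-bu}\,du .
\]
The total jump rate is $1/\lambda-x/(1+\lambda x)$. Hence the likelihood of the whole path, relative to $x=0$, is $(1+\lambda x)e^{-xT}$, which is also the likelihood of its endpoint.

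Do this independently for all observations. Let $\F_\lambda$ be generated by $Y$, the $\pi_k$ and $i_{jk}$, and the paths up to the parameters $\lambda_k$. These $\sigma$-fields increase in every coordinate of $\lambda$. The posterior given $\F_\lambda$ is still proportional to $e^{\HH_\lambda}G_N$.

Fix $(\lambda_k)_{k\ge1}$ and vary $t\in[N\eps_N/2,N\eps_N]$. The I-MMSE relation \cite{GSV1}, applied conditionally on $\F_t$, says that
\[
U_{t,h}:=\frac2h\,\E[F(t+h)-F(t)\mid\F_t]=\frac1h\int_t^{t+h}\E[Q_u\mid\F_t]\,du .
\]
So Proposition~\ref{prop:overlap} applies on this interval with $A=4\sqrt{N(1+v_N)}$. Together with \eqref{eq:chi}, it gives
\begin{equation}\label{eq:QBP}
\E_\lambda\Var(Q_\lambda)\le C\eta,\qquad\E_\lambda\,\chi(\lambda)\le2\eta^2 .
\end{equation}
By \eqref{eq:thermal}, the thermal fluctuations of $R_{1,\dots,n}$ contribute at most $2n\eta$. It remains to bound $\E_\lambda\Var X_\lambda(m^n)$.

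\subsection{Derivatives of the free energy}
For a scalar $\lambda\in[0,1/8]$ and $m\in[-1,1]$, define
\[
L(\lambda,m,y):=\sum_{x=\pm1}\frac{1+mx}{2}(1+\lambda x)e^{-\lambda xy},\qquad J(\lambda,m):=\int_0^\infty(L\ln L)\,e^{-y}\,dy .
\]
Thus $J$ is the mean free energy of one observation of one spin with mean $m$.

\begin{lemma}\label{lem:J}
The map $\lambda\mapsto J(\lambda,\cdot)$ is $C^\infty$ from $[0,1/8]$ to $C^2[-1,1]$. Its Taylor series at $0$ is $\sum_{l\ge2}\lambda^lP_l(m)$, where $P_l$ is a polynomial of degree exactly $l$.
\end{lemma}

\begin{proof}
The function $L$ is affine in $m$, and
\[
\tfrac12e^{-\lambda y}\le L\le2e^{\lambda y},\qquad|\partial_\lambda^lL|\le C_l(1+y)^lL,\qquad|\partial_\lambda^l\partial_mL|\le C_l(1+y)^le^{\lambda y}.
\]
Hence $|\partial_\lambda^l\partial_m^p(L\ln L)|\le C_l(1+y)^{l+1}e^{3y/8}$ for $p\le2$, and we may differentiate under the integral. Now use $L=1+\lambda m(1-y)+O(\lambda^2)$ and $\int(L-1)e^{-y}dy=0$, together with the expansion
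\[
L\ln L=(L-1)+\sum_{p\ge2}\frac{(1-L)^p}{p(p-1)}.
\]
They show that $P_l$ has degree at most $l$, and that the coefficient of $m^l$ is $\frac1{l(l-1)}\int_0^\infty(y-1)^le^{-y}dy$. This integral is the number of derangements of $l$ objects, which is positive for $l\ge2$.
\end{proof}

\begin{lemma}\label{lem:der}
For each $k\ge3$ there are random variables $\Gamma_k(\lambda)$ such that, whenever $\lambda\le\lambda'$ coordinatewise,
\[
\partial_{\lambda_k'}\E[F(\lambda')\mid\F_\lambda]=\E[\Gamma_k(\lambda')\mid\F_\lambda].
\]
Moreover, with $\zeta(\lambda):=(1/s_N+\chi(\lambda))^{1/2}$,
\[
\big\|\Gamma_k(\lambda)/s_N-X_\lambda\big(\partial_\lambda J(\lambda_k,\cdot)\big)\big\|_2\le C\zeta(\lambda).
\]
\end{lemma}

\begin{proof}
Given $\F_\lambda$, an observation of type $k$ at site $i$ makes a jump of size $u$ at rate $\lambda_k^{-2}e^{-u/\lambda_k}\beta\,du$, where $\beta=\la e^{-u\sigma_i}\ra=\cosh u-m_i\sinh u$. Such a jump changes $F$ by $\ln\beta$. Between jumps, the observation contributes to $F$ the drift
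\[
\Big\la\frac{\sigma_i}{1+\lambda_k\sigma_i}\Big\ra=\lambda_k^{-2}\int_0^\infty e^{-u/\lambda_k}(1-\beta)\,du .
\]
With $\Psi(x)=x\ln x-x+1$, the first claim therefore holds for
\[
\Gamma_k:=\sum_{j\le\pi_k}\gamma(m_{i_{jk}}),\qquad\gamma(m):=\lambda_k^{-2}\int_0^\infty e^{-u/\lambda_k}\,\Psi(\cosh u-m\sinh u)\,du .
\]
The last factor in the integrand and its $m$-derivative are bounded by $u^2e^u$. Since $\lambda_k\le1/8$, it follows that $|\gamma|+|\gamma'|\le C$.

As a function of $m$, $L(\lambda_k,m,y)$ is proportional to $1+\tau m$ for some $\tau=\tau(y)$, and $\frac{1+|\tau|}{1-|\tau|}\le2e^{2\lambda_ky}$. An additional observation $(i,y)$ changes $m_i$ into $\hat m(m_i,y):=\frac{m_i+\tau}{1+\tau m_i}$. It changes any $m_j$ by $\frac{\tau c_{ij}}{1+\tau m_i}$. Hence $|\partial_m\hat m|\le2e^{2\lambda_ky}$, and the change in $m_j$ is at most $2e^{2\lambda_ky}|c_{ij}|$ in absolute value. The first claim, applied to one observation of one spin, gives
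\begin{equation}\label{eq:dJ}
\partial_\lambda J(\lambda_k,m)=\int_0^\infty\gamma(\hat m(m,y))\,L(\lambda_k,m,y)\,e^{-y}dy .
\end{equation}

Given $\sigma^*$ and all the other data, the pairs $(i_{jk},y_{jk})_{j\le\pi_k}$ form a Poisson process $\xi$. Its intensity is $\mu(\{i\}\times dy)=\frac{s_N}{N}L(\lambda_k,\sigma_i^*,y)e^{-y}dy$. For $z=(i,y)$ put $g(z,\xi):=\gamma(\hat m(m_i(\xi),y))$, so that $\Gamma_k=\sum_{z\in\xi}g(z,\xi-\delta_z)$. Let $D_z$ denote the increment caused by adding the point $z$ to $\xi$. For bounded $g$ and finite $\mu$, the isometry for the Kabanov--Skorohod integral \cite[Section 5]{Last} states that
\[
\E\Big(\Gamma_k-\int g(z,\xi)\,\mu(dz)\Big)^2=\E\int g^2\,d\mu+\E\iint D_{z'}g(z,\xi)\,D_zg(z',\xi)\,\mu(dz)\mu(dz').
\]
For $z'=(j,y')$, the bounds above give $|D_{z'}g(z,\xi)|\le Ce^{2\lambda_k(y+y')}|c_{ij}|$. Since $5\lambda_k\le5/8$, the right-hand side is at most $C(s_N+s_N^2\chi(\lambda))$. Finally, condition on $\F_\lambda$. This leaves $\Gamma_k$ unchanged, and by \eqref{eq:dJ} it turns $\int g\,d\mu$ into $s_NX_\lambda(\partial_\lambda J(\lambda_k,\cdot))$. Jensen's inequality concludes the proof.
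\end{proof}

\subsection{Concentration of multioverlaps}
\begin{proof}[Proof of Theorem~\ref{thm:BP}]
By Lemma~\ref{lem:J}, $m^n$ is a linear combination of $1,m,P_2,\dots,P_n$. Also $\Var X_\lambda(m)\le\Var(R_*)$. It is therefore enough to prove that
\begin{equation}\label{eq:goal}
\E_\lambda\Var X_\lambda(P_n)\le C_n\eta\qquad\text{for every }n\ge2.
\end{equation}
We use the coordinates $\theta_k=2^{k+1}\lambda_k-1$, which are uniform on $[0,1]$.

\emph{Step 1: Richardson extrapolation.} Let $r=3n-1$. For $j\ge3$ put
\[
K_j:=\{j,j+2,\dots,j+2r-2\},\qquad A_j:=2^{jn},\qquad B_j:=2^{-2jn}.
\]
Define $c^j_k(\theta)$, $k\in K_j$, by the Vandermonde system
\[
\sum_{k\in K_j}c_k^j\,\partial_{\theta_k}(\lambda_k^l)=\mathbf 1(l=n),\qquad l=1,\dots,r,
\]
and set $c_k^j=0$ for $k\notin K_j$. The rescaled nodes $2^j\lambda_k$ lie in disjoint compact intervals that do not depend on $j$. Hence $c^j$ and its first derivatives are bounded by $C_nA_j$. Put $\phi_j(\theta,m):=\sum_kc_k^j\,\partial_{\theta_k}J(\lambda_k,m)$. By Taylor's formula to order $r$, the function $\phi_j-P_n$ and its first $\theta$-derivatives have $C^2[-1,1]$ norm at most $C_nA_j2^{-j(r+1)}=C_nB_j$.

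Let $\psi_3=\phi_3$, and $\psi_j=\phi_j-\phi_{j-1}$ for $j\ge4$. Fix $j$. Then
\[
\psi_j=\sum_{k\in K}c_k\,\partial_{\theta_k}J(\lambda_k,\cdot)
\]
for a set $K$ of at most $2r$ indices, all at least $3$. The vector field $c$ and its first derivatives are bounded by $C_nA_j$. The function $\psi_j$ and its first $\theta$-derivatives are bounded by $C_nB_j$ in $C^2[-1,1]$.

\emph{Step 2: one scale.} Suppose that $\theta_k+h\le1$ for all $k\in K$. Let $\varrho$ be a smooth probability density with compact support inside the cube $\theta+[0,h]^K$, such that $\int|\nabla\varrho|\le C_n/h$. The coordinates outside $K$ stay fixed. Put $\Phi(\theta'):=\E[F(\theta')\mid\F_\theta]$ and
\[
U:=\frac1{s_N}\int\varrho\,c\cdot\nabla\Phi\,d\theta'=-\frac1{s_N}\int\operatorname{div}(\varrho c)\,\Phi\,d\theta' .
\]
Since $\sd(\Phi(\theta'))\le\sqrt{Nv_N}\le s_N\eta$, the second expression gives $\sd(U)\le C_nA_j\eta/h$. By Lemma~\ref{lem:der}, the first gives
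\[
\Big\|U-\int\varrho(\theta')\,\E\big[X_{\theta'}(\psi_j(\theta',\cdot))\mid\F_\theta\big]\,d\theta'\Big\|_2\le C_nA_j\,\M_K\zeta(\theta).
\]
Here we have taken $\varrho\le C_nh^{-|K|}$, and $\M_K$ is the Hardy--Littlewood maximal operator in the variables $(\theta_k)_{k\in K}$.

Replacing $\psi_j(\theta',\cdot)$ by $\psi_j(\theta,\cdot)$ costs at most $C_nB_jh$. By a second-order expansion, as in Lemma~\ref{lem:probe}, then replacing $X_{\theta'}$ by $X_\theta$ costs at most $C_nB_j\E[Q_{\theta'}-Q_\theta\mid\F_\theta]$. This last quantity increases in $\theta'$. Writing $x(\theta):=\sd X_\theta(\psi_j(\theta,\cdot))$, we obtain
\[
x(\theta)-C_nA_j\M_K\zeta(\theta)\le C_n\Big(\frac{A_j\eta}{h}+B_j\big\|Q_{\theta+h\mathbf 1_K}-Q_\theta+h\big\|_2\Big).
\]
We absorbed the term $B_jh$ into the norm, which is possible because $\E(Q_{\theta+h\mathbf 1_K}-Q_\theta)\ge0$.

The cube $[0,1]^K$ is a union of segments parallel to $\mathbf 1_K$. They start on the faces $\{\theta_k=0\}$, which have total measure $|K|$. On the segment starting at $\theta$, apply Lemma~\ref{lem:transfer} to the process $(Q_{\theta+t\mathbf 1_K}+t)/2$ and to the positive part of $x-C_nA_j\M_K\zeta$, which is at most $C_nB_j$. Then integrate over the segments and over the remaining coordinates. By \eqref{eq:QBP} and the maximal inequality in $L^2(\mathbb R^K)$,
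\begin{equation}\label{eq:onescale}
\E_\lambda\Var X_\lambda(\psi_j)\le C_n\big(A_jB_j\eta+B_j^2\eta+A_j^2\eta^2\big).
\end{equation}

\emph{Step 3: summing the scales.} Let $j_0$ be the least $j\ge3$ with $A_j\ge\eta^{-1/2}$. Then $A_{j_0}\le C_n\eta^{-1/2}$ and $B_{j_0}\le\eta$. We have $|P_n-\sum_{j=3}^{j_0}\psi_j|\le C_nB_{j_0}$. Minkowski's inequality and \eqref{eq:onescale} give
\[
\big(\E_\lambda\Var X_\lambda(P_n)\big)^{1/2}\le C_n\sum_{j=3}^{j_0}\big(2^{-jn/2}\sqrt\eta+A_j\eta\big)+C_n\eta\le C_n\sqrt\eta .
\]
This is \eqref{eq:goal}.
\end{proof}

\section{Optimality: proof of Theorem~\ref{thm:lower}}\label{sec:lower}

We construct a model with a first-order transition whose location fluctuates on the scale $w$.

\subsection{The model}
Cover $[0,s]$ by at most $2s/w$ intervals of length $w$. For some integer $j\ge0$, the set
\[
\Lambda:=\{\lambda:\ jw\le I(\sigma^*;W_\lambda)\le(j+1)w\}
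\]
has probability at least $w/(2s)$. Let $M$ take the two values $M_-=\lceil e^{(j-1)w}\rceil$ and $M_+=1+\lceil e^{(j+2)w}\rceil$ with equal probability. The data $Y$ are a list of $M$ words. The signal is placed at a uniform position, and the other words are independent samples from $P^*$. This model is symmetric among sites. We write the likelihood as a density with respect to the law of $Y$, so that $F_N=0$. Equivalently, $Y$ is encoded by a uniform variable on $[0,1]$.

Let $W$ be any memoryless side channel, and put $I=I(\sigma^*;W)$ and $\iota(\sigma):=\ln\frac{P^*(\sigma\mid W)}{P^*(\sigma)}$. Given $(Y,W)$, each position of the list has posterior weight proportional to $e^{\iota}$ of its word. The variable $\iota^*:=\iota(\sigma^*)$ is a sum of $N$ i.i.d.\ terms and has mean $I$. The single-site likelihood ratios lie in $[0,4]$, where $x\ln^2x\le C(x\ln x-x+1)$. Therefore $\Var(\iota^*)\le C_0I$ for an absolute constant $C_0$. Let $S$ be the sum of $e^\iota$ over the other $M-1$ words. Then $\E[S\mid M,\sigma^*,W]=M-1$.

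\subsection{Concentration of the free energy}
Put $T:=\ln\frac{e^{\iota^*}+S}{M}$. Then $e^T$ is the density of the law of $(Y,W)$ with respect to the product of its marginals. So $\E e^{-T}\le1$, and the negative part satisfies $\E T_-^2\le2$. We also have
\[
-T_-\le T-(\iota^*-\ln M)_+\le\ln(1+S/M),\qquad\E\ln^2(1+S/M)\le\E(S/M)\le1.
\]
Hence $\sd(T)\le2+\sqrt{C_0I}+\sd(\ln M)\le Cw$ whenever $I\le2s$.

Let $W_t$ be the output of (G) or (P), and let $\Pi$ be a probe of size at most $s$. Comparing $\Pi$ with the counts for $f=0$ gives $I(\sigma^*;\Pi)\le\max\phi_\nu\le s/2$. So the bound on $\sd(T)$ applies to both $W_t$ and $(W_t,\Pi)$. Bayes' formula gives
\[
\ln\la e^{\HH^\nu}\ra_t=T(W_t,\Pi)-T(W_t)+\ln\int e^{\HH^\nu}dP^*(\cdot\mid W_t).
\]
The last term is a sum of $N$ independent variables, each with second moment at most $Cs/N$ by \eqref{eq:site} below. Thus $V\le Cw^2$. For the perturbation of \cite{BP} we have in the same way $F(\lambda)=T+\ln\int e^{\HH_\lambda}dP^*$, and \eqref{eq:site} gives $Nv_N\le Cw^2$.

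\subsection{Fluctuations of the multioverlaps}
Let $\lambda\in\Lambda$ and $2\le n\le w$. Choose $K_0$ so large that
\[
\delta:=4C_0s/w^2+we^{-w/2}\le1/100 .
\]
The first term bounds $\mathbb P(|\iota^*-I|>w/2)$.

Suppose that $M=M_-$, so that $M-1\le e^{I-w}$. On the event $\iota^*\ge I-w/2$, the conditional mean of $Se^{-\iota^*}$ is at most $e^{-w/2}$. Hence all $n$ replicas equal $\sigma^*$ with probability at least $1-\delta$. It follows that
\[
\E[\la R_{1,\dots,n}\ra\mid M=M_-]\ge\tfrac12-2\delta\ge0.48 .
\]

Suppose that $M=M_+$, so that $M-1\ge e^{I+w}$. Let $\mathbb Q$ be the law of $(W,\sigma^*,\sigma^1)$ under which $\sigma^*$ and $\sigma^1$ are independent samples from $P^*(\cdot\mid W)$. Consider the event that the replica is one of the $M-1$ other words, and apply Jensen's inequality to the weights of the remaining $M-2$. This shows that the true law of the triple dominates $\mathbb Q$ multiplied by
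\[
\frac{M-1}{M-2+e^{\iota^*}+e^{\iota(\sigma^1)}}\ge1-\min\Big(1,\frac{e^{\iota^*}+e^{\iota(\sigma^1)}}{M-1}\Big).
\]
So the two laws are within $2\delta$ in total variation. Under $\mathbb Q$, Pinsker's inequality bounds the mean overlap by $\frac14+2I/N$. Since $m_i^n\le m_i^2$, we get
\[
\E[\la R_{1,\dots,n}\ra\mid M=M_+]\le\tfrac14+2s/N+4\delta\le0.31 .
\]
Therefore $\Var_\lambda(R_{1,\dots,n})\ge(0.17/2)^2\ge1/200$ on $\Lambda$. Since $\Lambda$ has probability at least $w/(2s)$, the theorem follows.\qed

\section{Proof of the corollaries}\label{sec:cor}

\begin{proof}[Proof of Corollary~\ref{cor:dec}]
Let $R_j=R^{f_{j1},\dots,f_{jn}}$ and $r_j=\E\la R_j\ra_t$. After averaging over the sites, the difference to be bounded is $\E\la\prod_jR_j\ra_t-\prod_jr_j$. Expand the product around $(r_j)$. The linear terms have mean zero, and the remainder is at most $\sum_{j<j'}|R_j-r_j||R_{j'}-r_{j'}|$. Now apply Cauchy--Schwarz and Theorem~\ref{thm:main}.
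\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:stable}]
Let $\Delta=q(s)-q(0)$, which tends to zero. Since $s\le V=o(s^2)$, eventually $s\ge1$. Lemma~\ref{lem:small}(a) with $\delta=1$ then gives $\chi(0)\le2\Delta$, so the thermal fluctuations vanish by \eqref{eq:thermal}. Next, $\|X_0(m^n)-X_t(m^n)\|_2\le n\sqrt\Delta$ for every $t\le s$. Finally, $\E_t\Var X_t(m^n)\to0$ by Theorem~\ref{thm:main}.
\end{proof}

\section*{Appendix}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

\subsection*{Single-site Hamiltonians}
Let $s\le N$. Consider the Hamiltonian of (G), of a probe of size at most $s$, or $\HH_\lambda$ with $s_N=N\eps_N=s$. Each has the form $\sum_iH_i(\sigma_i)$, where the $H_i$ are independent given $\sigma^*$ and the law of $H_i$ depends only on $\sigma_i^*$. We claim that
\begin{equation}\label{eq:site}
\E\|H_i\|_\infty^2\le Cs/N .
\end{equation}
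For (G) this follows from $\sum_k\|\varphi_k\|_\infty\le1$. For $\HH_\lambda$, site $i$ receives ${\rm Poiss}(s/N)$ terms of type $k$, each bounded by $2\lambda_k(1+y_{jk})$, and $\sum_{k\ge1}\lambda_k\le1$.

For a probe, $H_i(x)=g(f(x))$, where $g$ is a random concave function on $[-1,1]$ with $g(0)=0$. Hence $\|H_i\|_\infty\le\max(|g(1)|,|g(-1)|)$. The three quantities $|\ln(1\pm a)\mp a|$, $|a\ln(1\pm a)|$ and $\ln^2(1\pm a)$ are all at most $a^2/(1-|a|)$. So, given $\sigma_i^*$, the variance of $g(\pm1)$ and the absolute value of its mean are both at most $2\|\nu\|/N$. This proves \eqref{eq:site}.

\subsection*{Proof of Proposition~\ref{prop:ex}}
It suffices to bound the variance of the free energy at time $t$ with an arbitrary probe, possibly zero. This free energy is
\[
F=\ln\int e^{\HH(\sigma;\sigma^*,\xi)+\sum_iH_i(\sigma_i)}\prod_i\mu_i(d\sigma_i),
\]
where $\mu_i=\delta_{\sigma_i^*}$ if site $i$ is pinned, and $\mu_i$ is the prior of $\sigma_i^*$ otherwise. The triples $(\sigma_i^*,H_i,\mu_i)$ are independent of each other and of $\xi$. Given the triples, the variance of $F$ is at most $KN$, by (i). Resampling the $i$th triple changes $F$ by at most $d_i+\|H_i\|_\infty+\|H_i'\|_\infty$, where $H_i'$ is the new copy. The Efron--Stein inequality, (ii) and \eqref{eq:site} give $\Var(\E_\xi F)\le C(KN+s)$. Adding the two bounds proves the proposition.\qed

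\end{document}
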